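\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qa}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Ranks of CM abelian varieties]{Ranks of CM abelian varieties over fields with finitely generated Galois group}
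\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Larsen's infinite rank conjecture, in characteristic zero and in every dimension, for CM abelian varieties whose $N$-torsion is rational for some $N\ge 3$, and for geometrically simple CM abelian varieties defined over a totally real or CM field. The main step is a non-vanishing theorem for Hecke $L$-functions in anticyclotomic towers of more than half the maximal rank.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $F$ be a field of characteristic zero whose absolute Galois group $G_F$ is topologically finitely generated, and let $A$ be a non-zero abelian variety over $F$. Larsen's conjecture \cite{LARSEN, ILSURVEY} asserts that $A(F)$ has infinite rank. We prove it for abelian varieties with complex multiplication, of any dimension, subject to a condition on the model which holds as soon as the $3$-torsion is rational.

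The case to keep in mind is the fixed field of $\sigma_1,\ldots,\sigma_n\in G_K$, where $K$ is a number field over which $A$ is defined. Frey and Jarden \cite{FJ} showed that the rank is infinite for almost all such tuples, and the problem is to treat every tuple.

\begin{definition*}
(i) A field is \emph{bounded} if it has only finitely many extensions of each finite degree in a given algebraic closure.

(ii) An abelian variety $A$ over a field $F$ is a \emph{CM abelian variety} if $\End(A_{\overline F})\otimes\Q$ contains a commutative semisimple algebra of dimension $2\dim A$.

(iii) A CM abelian variety over a number field $K$ is \emph{admissible} if its torsion points are all rational over $KM^{\ab}$ for some CM field $M$.
\end{definition*}

Here $M^{\ab}$ is the maximal abelian extension of $M$. When $M$ is the reflex field, (iii) is a familiar condition of Shimura. If $G_F$ is finitely generated then $F$ is bounded, so the following theorem contains Larsen's conjecture for admissible varieties.

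\begin{thm}\label{main}
Let $A$ be a non-zero admissible CM abelian variety over a number field $K$, and let $F\supset K$ be a bounded field. Then $A(F)$ has infinite rank.
\end{thm}

\begin{example*}
Suppose that $K$ lies in a CM field $M$ over which the complex multiplications of $A$ are defined. Then $G_M$ acts on the torsion through an abelian group, so $A$ is admissible. This covers the abelian varieties over $\Q$ attached to CM newforms of weight two, of any level and character.
\end{example*}

Im and Larsen proved the conjecture when $G_F$ is procyclic \cite{ILCYCLIC}. With no bound on the number of generators, they proved it for Jacobians of hyperelliptic curves with rational Weierstrass points \cite{ILHJ}, using the Hales--Jewett theorem, and more recently for all elliptic curves \cite{ILELLIPTIC}. Heegner points were used for one generator by Im \cite{IM} and Breuer--Im \cite{BI}, and for any number of generators by Choi--Im \cite{CI}, who treat elliptic curves over $\Q$ of analytic rank at most one. T.~and V.~Dokchitser \cite{DD} gave a conditional proof for elliptic curves over $\Q$ by means of root numbers. By \cite{FP}, the whole conjecture would follow from the Junker--Koenigsmann conjecture \cite{JK} that $F$ is ample.

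We draw two consequences of Theorem \ref{main} in which admissibility does not appear.

\begin{cor}\label{level}
Let $F$ be a bounded field of characteristic zero and $A$ a non-zero CM abelian variety over $F$. If $A[N]\subset A(F)$ for some $N\ge 3$ then $A(F)$ has infinite rank.
\end{cor}

\begin{proof}
A polarization over $F$ and a basis of $A[N]$ give an $F$-point of a fine moduli scheme over $\Q$. This point is algebraic, since $A$ has CM. So $A$ descends, with its polarization and level structure, to a number field $K\subset F$.

Let $M$ be the reflex field and let $\sigma\in G_K$ fix $M^{\ab}$. By the main theorem of complex multiplication \cite[\S18]{SHIMURA}, $\sigma$ acts on the torsion of $A$ as an automorphism $\epsilon$ of $A_{\Qa}$. As $\sigma$ fixes the roots of unity it preserves the Weil pairings, so $\epsilon$ preserves the polarization. It is also trivial on $A[N]$, whence $\epsilon=1$ by Serre's lemma \cite[\S21]{MUMFORD}. Thus $A$ is admissible.
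\end{proof}

\begin{cor}\label{simple}
Let $A$ be a geometrically simple CM abelian variety over a number field $K$ which is totally real or CM. Then $A(F)$ has infinite rank for every bounded field $F\supset K$.
\end{cor}

\begin{proof}
The endomorphisms of $A$ are defined over the compositum of $K$ and the reflex field \cite[\S8.5]{SHIMURA}. This is a CM field, so the Example applies.
\end{proof}

As far as we know, the earlier results in higher dimension which allow any number of generators all need a map to $A$ from a cyclic cover of the line. No such curve is needed here, and in contrast with \cite{CI} nothing is assumed about the analytic rank. Corollary \ref{level} shows that every CM abelian variety over a number field $K$ satisfies the conjecture over $K(A[3])$. We do not, however, obtain the conjecture for every model. Our points are all defined over fields $KM^{\ab}$, and so we cannot reach a general quadratic twist over a general number field.

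To find the points we look for anticyclotomic characters which are trivial on $G_{FM}$ and for which a twisted $L$-function of $A$ vanishes to order at most one. We have no control over which characters are trivial on $G_{FM}$. But $F$ contains totally real fields of large degree, and adjoining one of them to $M$ raises the rank of the anticyclotomic tower while leaving $FM$ unchanged. Then $FM$ contains a subtower of small codimension, in an unknown position. What we need is therefore a non-vanishing theorem valid in \emph{all} such subtowers.

\begin{definition*}
Let $M$ be a CM field of degree $2d$, let $M^+$ be its maximal totally real subfield, and let $\eta$ be the quadratic character of $M/M^+$.

(i) A unitary Hecke character $\lambda$ of $M$ has \emph{weight one} if its component at each infinite place is $z\mapsto (z/|z|)^{\pm1}$. It is \emph{self-dual} if moreover its restriction to the ideles of $M^+$ is $\eta$. It then has a root number $W(\lambda)=\pm1$.

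(ii) An \emph{anticyclotomic character} is a Hecke character of $M$ of finite order which is trivial on the ideles of $M^+$.

(iii) An abelian extension of $M$ is \emph{anticyclotomic} if every finite order character of its Galois group is anticyclotomic.
\end{definition*}

\begin{thm}\label{tower}
Let $\lambda$ be a self-dual character of $M$, and let $p$ be an odd prime which splits completely in $M$ and is prime to the conductor of $\lambda$. Let $M_\infty/M$ be any anticyclotomic $\Z_p^r$-extension with $r>d/2$. Then
$$
\mathrm{ord}_{s=1/2}\,L(s,\lambda\chi)=\frac{1-W(\lambda)}{2}
$$
for infinitely many finite order characters $\chi$ of $\Gal(M_\infty/M)$.
\end{thm}

\begin{example*}
The condition $r>d/2$ cannot be relaxed to $r\ge d/2$. Let $\lambda_1,\lambda_2$ be the characters of $\Q(i)$ attached to $y^2=x^3-m^2x$ for $m=5$ and $m=85$. Both have root number $-1$, and they have the same base change $\lambda$ to $M=\Q(i,\sqrt{17})$. Take $p=13$ and let $M_\infty$ be the compositum of $M$ with the anticyclotomic $\Z_p$-extension of $\Q(i)$. Each $L(s,\lambda\chi)$ is a product of two $L$-functions, both of sign $-1$ by Lemma \ref{sign} below, and so vanishes to order at least two.
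\end{example*}

For $d=1$, Rohrlich \cite{ROHRLICH} proved the stronger statement, for the characters of CM elliptic curves over $\Q$, that all but finitely many $\chi$ will do. For general $M$ there are non-vanishing results in the full tower, or in the tower attached to one prime of $M^+$; see \cite{CV, HIDA, HSIEH, BD, BHTY}. As the example shows, generic non-vanishing in a tower need not pass to a subtower.

Like Rohrlich, we average an approximate functional equation. In a subtower, infinitely many ideals not coming from $M^+$ may have trivial Artin symbol. They all survive the averaging, so that the main term is an unknown series which might be zero. We show that this series converges absolutely, and that some translate of it does not vanish.

We proceed as follows. Hecke characters and root numbers are treated in \S2. In \S3 we use the Gross--Zagier formula to pass from $L$-functions to points of $A$. The estimates for ideals are in \S4. Theorem \ref{tower} is proved in \S5 and Theorem \ref{main} in \S6. Number fields are taken inside $\Qa\subset\C$, and $\N$ denotes the absolute norm.

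\section{The anticyclotomic setting}

We normalize class field theory so that uniformizers go to arithmetic Frobenius elements, and view Hecke characters of finite order as Galois characters. Write $c$, or a bar, for complex conjugation on $M$, and $\ff_\lambda$ for the conductor of $\lambda$. If $\lambda$ is self-dual or anticyclotomic then $\lambda\circ c=\lambda^{-1}$. If $\lambda$ is self-dual then every prime ramified in $M/M^+$ divides $\ff_\lambda$, because $\eta$ is ramified there.

Fix a prime $\ell$ and an isomorphism $\Qa_\ell\cong\C$. For an abelian variety $A$ put
$$
V(A)=T_\ell A\otimes_{\Z_\ell}\C,\qquad A(\Qa)_\C=A(\Qa)\otimes_\Z\C.
$$
A character $\lambda$ of weight one determines an $\ell$-adic character $\lambda_\ell$ of $G_M$, taking the Frobenius at almost every prime $\fp$ to $\lambda(\fp)\N\fp^{1/2}$. For $\chi$ of finite order we have $(\lambda\chi)_\ell=\lambda_\ell\chi$.

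\begin{definition*}
Let $A$ be an abelian variety over a number field $K$. A weight one character $\lambda$ of $M$ \emph{occurs in} $A$ if $V(A)$ contains a line on which $G_{KM}$ acts by $\lambda_\ell$.
\end{definition*}

\begin{prop}\label{occurs}
Let $A\ne0$ be admissible. There are a CM field $M_1$, Galois over $\Q$, and a character $\lambda_1$ of $M_1$ such that, for every CM field $M\supset M_1$, the character $\lambda_1\circ\N_{M/M_1}$ is self-dual and occurs in $A$.
\end{prop}

\begin{proof}
Let $M_0$ be a CM field such that the torsion of $A$ is rational over $KM_0^{\ab}$. Then $G_{KM_0}$ acts on $V(A)$ through its image in $\Gal(M_0^{\ab}/M_0)$, which is an open subgroup. Take an eigencharacter and extend it to an $\ell$-adic character $\psi$ of $G_{M_0}$.

On an open subgroup $\psi$ occurs in a Tate module, so it is Hodge--Tate. By a theorem of Tate \cite[Chapter III]{SERRE} it therefore comes from an algebraic Hecke character, of infinity type $\sum n_\varphi\varphi$ say. Its values at almost all Frobenius elements are algebraic integers of absolute value $\N\fp^{1/2}$. Hence $n_\varphi\ge0$ and $n_\varphi+n_{\bar\varphi}=1$, which means that $\psi=\lambda_{0,\ell}$ for a character $\lambda_0$ of weight one.

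Write the restriction of $\lambda_0$ to the ideles of $M_0^+$ as $\eta_0\omega$, where $\eta_0$ is the character of $M_0/M_0^+$. Then $\omega$ is trivial at the infinite places, so it has finite order and cuts out a totally real extension $L$ of $M_0^+$. Let $M_1$ be the Galois closure of $M_0L$ over $\Q$ and let $\lambda_1=\lambda_0\circ\N_{M_1/M_0}$. For a CM field $M\supset M_1$, the character $\lambda_0\circ\N_{M/M_0}$ has weight one and occurs in $A$. Its restriction to the ideles of $M^+$ is $(\eta_0\omega)\circ\N_{M^+/M_0^+}$, which equals $\eta$ because $L\subset M^+$.
\end{proof}

Next we recall the anticyclotomic characters we shall use. A hat denotes tensor product with $\widehat\Z$. For an odd prime $p$ which splits completely in $M$, let
$$
C=\widehat M^\times\Big/\Big(M^\times\,(\widehat{M^+})^\times\prod_{\fq\nmid p}\OO_{M,\fq}^\times\Big),
$$
and for $i\ge1$ let $U_i\subset C$ be the image of $1+p^i(\OO_M\otimes\Z_p)$. A $\Z_p^r$-extension is unramified outside $p$, so if it is anticyclotomic then its Galois group is a quotient of $C$. Let $h$ be the class number of $M$ and $w$ the number of its roots of unity.

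\begin{lemma}\label{chars}
{\rm (i)} The subgroup $U_1$ has finite index in $C$, is isomorphic to $\Z_p^d$, and satisfies $U_i=U_1^{p^{i-1}}$. In particular $M$ has an anticyclotomic $\Z_p^d$-extension.

{\rm (ii)} Let $v$ be a prime of $M^+$ unramified in $M$, and let $q\nmid hw$ be a prime dividing $\N v-\eta(v)$. Then there is an anticyclotomic character $\chi_v$ of order $q$ and conductor $v\OO_M$.
\end{lemma}

\begin{proof}
Given $x\in\widehat M^\times$, write $x^h=\alpha u$ with $\alpha\in M^\times$ and $u\in\widehat\OO_M^\times$, and put $\theta(x)=(u/\bar u)^w$. A unit of $M$ of the form $\beta/\bar\beta$ has all its absolute values equal to one, so it is a root of unity. It follows that $\theta$ is a well-defined continuous homomorphism, trivial on $M^\times$ and on $(\widehat{M^+})^\times$. On $\widehat\OO_M^\times$ it is given by $x\mapsto(x/\bar x)^{hw}$.

(i) The index is finite because the class number is, and the formula for $U_i$ is clear. The group $U_1$ is a quotient of
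$$
\big(1+p(\OO_M\otimes\Z_p)\big)\big/\big(1+p(\OO_{M^+}\otimes\Z_p)\big)\cong\Z_p^d.
$$
The component of $\theta$ at $p$ is injective on this group and factors through $C$. Hence $U_1\cong\Z_p^d$.

(ii) The elements of norm one in $(\OO_M/v\OO_M)^\times$ form a cyclic group of order $\N v-\eta(v)$, and each has the form $x/\bar x$. Take for $\chi_v$ the reduction of $\theta$ modulo $v$, followed by a character of order $q$ of this group.
\end{proof}

\begin{lemma}\label{sign}
Let $\lambda$ be self-dual and let $\chi$ be an anticyclotomic character of odd order with $\ff_\chi$ prime to $\ff_\lambda$. Then $\ff_\chi=\fc\OO_M$ for an ideal $\fc$ of $M^+$, and
$$
W(\lambda\chi)=\eta(\fc)W(\lambda).
$$
\end{lemma}

\begin{proof}
The ideal $\ff_\chi$ is stable under $c$ and is divisible by no prime ramified in $M/M^+$, so it comes from $M^+$. As the conductors are coprime and $\chi$ is trivial at infinity, the formula for unramified twists of local constants \cite[\S3]{TATE} gives
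$$
W(\lambda\chi)=W(\lambda)W(\chi)\lambda(\ff_\chi)\chi(\ff_\lambda).
$$
The representation of $G_{M^+}$ induced from $\chi$ is dihedral, hence real, so $W(\chi)=1$ by the theorem of Fr\"ohlich--Queyrut \cite{FQ}. Since $\ff_\lambda$ is stable under $c$ we have $\chi(\ff_\lambda)^2=1$, and so $\chi(\ff_\lambda)=1$. Finally $\lambda(\fc\OO_M)=\eta(\fc)$.
\end{proof}

\section{Gross--Zagier}

We need the Gross--Zagier formula of Yuan--Zhang--Zhang only in the following qualitative form. It carries no hypothesis on ramification.

\begin{thm}[\cite{YZZ}, Theorems 1.2, 1.3 and \S3.2]\label{GZ}
Let $\pi$ be a cuspidal automorphic representation of ${\rm GL}_2$ over $M^+$, holomorphic of parallel weight two and with trivial central character. Let $\xi$ be an anticyclotomic character of $M$, and suppose that the Rankin--Selberg function $L(s,\pi,\xi)$ has a simple zero at $s=1/2$. Then there are an abelian variety $B$ over $M^+$ and an idempotent $e\in\End_{M^+}(B)\otimes\C$ such that

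{\rm (i)} $eV(B)$ is the two-dimensional representation of $G_{M^+}$ attached to $\pi$;

{\rm (ii)} $eB(\Qa)_\C$ contains a non-zero vector on which $G_M$ acts by $\xi$ or $\xi^{-1}$.\ \qed
\end{thm}

To match this with the source, note that the global sign is $-1$. The local signs therefore determine a totally definite incoherent quaternion algebra, to which $\pi$ transfers by the Tunnell--Saito theorem. The variety $B$ is the corresponding simple factor of the Jacobian of a Shimura curve, and $e$ selects the embedding of its endomorphism field which gives $\pi$. The vector in (ii) is a twisted sum of CM points, whose height pairing with the dual sum is a non-zero multiple of $L'(1/2,\pi,\xi)$. See also \cite[Theorem 1.5]{CST}.

We apply this with $\pi$ induced from $M$ itself, so that the $L$-function factors. This device is used by Bertolini--Darmon--Prasanna \cite{BDP}, and over CM fields by Burungale--Disegni \cite{BD}. We will not need to know which of the two factors accounts for the point.

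\begin{prop}\label{points}
Let $A$ be an abelian variety over a number field $K$, and let $\lambda$ be a self-dual character of $M$ which occurs in $A$. Let $\chi_1,\chi_2$ be anticyclotomic characters of odd order such that $L(s,\lambda\chi_1)L(s,\lambda\chi_2)$ has a simple zero at $s=1/2$. Then $A(\Qa)_\C$ contains a non-zero vector on which $G_{KM}$ acts by $\chi_1^{-1}$ or by $\chi_2^{-1}$.
\end{prop}

\begin{proof}
Since the orders are odd there is an anticyclotomic $\xi$ with $\xi^2=\chi_1\chi_2^{-1}$. Put $\kappa=\chi_2\xi$ and $\mu=\lambda\kappa$, and let $\pi$ be the automorphic induction of $\mu$ to $M^+$. As $\mu$ is self-dual, $\pi$ is cuspidal of parallel weight two with trivial central character. Also
$$
L(s,\pi,\xi)=L(s,\mu\xi)L(s,\mu\xi^{-1})=L(s,\lambda\chi_1)L(s,\lambda\chi_2).
$$
Let $B$, $e$ and the vector $P=eP$ be given by Theorem \ref{GZ}.

We use Faltings' theorems \cite{FALTINGS} in the following form. For abelian varieties $X,Y$ over a number field, $V(X)$ is semisimple, and $\Hom_{\Qa}(X,Y)\otimes\C$ is the space of linear maps $V(X)\to V(Y)$ which commute with some open subgroup of the Galois group. Any such linear map thus induces a map $X(\Qa)_\C\to Y(\Qa)_\C$, compatibly with composition and with Galois conjugation.

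Under $G_M$, the space $eV(B)$ is the sum of two lines, with the distinct characters $\mu_\ell$ and $(\mu\circ c)_\ell$. Write $e=e_1+e_2$ accordingly. The idempotents $e_1,e_2$ commute with $G_M$, and are exchanged by any $\tau\in G_{M^+}\setminus G_M$. Such a $\tau$ also exchanges $\xi$ and $\xi^{-1}$. Replacing $P$ by $e_1P$ or $\tau e_2P$, we may assume that $P=e_1P\ne0$ and that $G_M$ acts on $P$ by $\xi^{\pm1}$.

Let $f:V(B)\to V(A)$ be $e_1$ followed by an isomorphism of $e_1V(B)$ onto a line on which $G_{KM}$ acts by $\lambda_\ell$. Then
$$
\sigma f\sigma^{-1}=\kappa(\sigma)^{-1}f\qquad(\sigma\in G_{KM}).
$$
So $f$ commutes with an open subgroup, and by semisimplicity there is a map $f':V(A)\to V(B)$, commuting with the same subgroup, with $f'f=e_1$. Now $f(P)\ne0$, since $f'f(P)=P$. The group $G_{KM}$ acts on $f(P)$ by $\kappa^{-1}\xi=\chi_2^{-1}$ or by $\kappa^{-1}\xi^{-1}=\chi_1^{-1}$.
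\end{proof}

\section{Arithmetic estimates}

In this section and the next, $M,\lambda,p,M_\infty$ are as in Theorem \ref{tower}. We write $G=\Gal(M_\infty/M)\cong\Z_p^r$ additively. As $d/2<r\le d$ we may fix $\delta$ with
$$
0\le 1-r/d<\delta<1/2.
$$
Implied constants may depend on these data.

Let $S$ be the set of primes of $M$ which divide $\ff_\lambda$ or ramify in $M_\infty$. It is stable under $c$. An ideal $\fa$ prime to $S$ has an Artin symbol $[\fa]\in G$, and $[\bar\fa]=-[\fa]$. An ideal prime to $p$ has a class in $C$, namely that of any idele which generates it and has component $1$ at $p$.

\begin{definition*}
An integral ideal $\fa$ of $M$ is \emph{primitive} if it is prime to $S$ and to $\bar\fa$.
\end{definition*}

Every integral ideal prime to $S$ is uniquely of the form $\fn\fa$, where $\fn$ is an integral ideal of $M^+$ prime to $S$ and $\fa$ is primitive.

\begin{lemma}\label{gap}
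Let $\fa\ne\fb$ be primitive ideals prime to $p$, with the same class in $C/U_i$. Then $\N\fa\,\N\fb\ge 4^{-d}p^{2id}$.
\end{lemma}

\begin{proof}
The ideal $\fb\bar\fb$ comes from $M^+$, so $\fa\bar\fb$ has trivial class in $C/U_i$. Thus there are $\alpha\in M^\times$ and $y\in(\widehat{M^+})^\times$ such that the idele $\alpha y$ generates $\fa\bar\fb$ and is congruent to $1$ modulo $p^i$ at $p$. Subtracting its conjugate we get
$$
(\alpha-\bar\alpha)y\in p^i\widehat\OO_M.
$$
If $\alpha=\bar\alpha$ then $\fa\bar\fb=\bar\fa\fb$, and primitivity forces $\fa=\fb$. So $\alpha\ne\bar\alpha$. Since $M$ is a CM field, $|\varphi(\alpha-\bar\alpha)|\le2|\varphi(\alpha)|$ for each of the $2d$ embeddings $\varphi:M\to\C$. Taking norms of ideals of $M$,
$$
p^{2id}\le\N\big((\alpha-\bar\alpha)y\big)\le4^d\,\N(\alpha y)=4^d\,\N\fa\,\N\fb,
$$
as required.
\end{proof}

\begin{prop}\label{count}
Uniformly for $g\in G$, integers $j\ge0$ and $X\ge1$,
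$$
\#\{\fa\text{ primitive}:\ \N\fa\le X,\ [\fa]\in g+p^jG\}\ll X^\delta+Xp^{-jr}.
$$
\end{prop}

\begin{proof}
First count the ideals prime to $p$. Let $i\ge1$ be least with $p^{id}>2^dX$, so that $p^{id}\ll X$. By \ref{gap} the ideals in question have distinct classes in $C/U_i$. By \ref{chars}(i) this group has order $\ll p^{id}$, and it maps onto $G/p^mG$, where $m=\min(i-1,j)$. Our classes lie in one fibre of this map. So their number is
$$
\ll p^{id-mr}\ll p^{i(d-r)}+p^{id-jr}\ll X^\delta+Xp^{-jr}.
$$

In general write $\fa=\fa_1\fa_2$, with $\fa_1$ supported above $p$ and $\fa_2$ prime to $p$. For each $\fa_1$ of norm at most $X$, apply the bound just proved with $g-[\fa_1]$ and $X/\N\fa_1$ in place of $g$ and $X$. The result follows, as $\sum\N\fa_1^{-\delta}$ converges.
\end{proof}

Letting $j\to\infty$ we see that only $O(X^\delta)$ primitive ideals of norm at most $X$ have a given Artin symbol. Since $\delta<1/2$, the series
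$$
D(g)=\sum_{\fa\text{ primitive},\ [\fa]=g}\frac{\lambda(\fa)}{\N\fa^{1/2}}
$$
converges absolutely for every $g\in G$. It will be our main term.

\begin{prop}\label{nonzero}
There is a $g\in G$ with $D(g)\ne0$.
\end{prop}

\begin{proof}
Consider the primes of $M^+$ which split in $M$ and are prime to $S$. For a finite set $T$ of them, let $D_T(g)$ be the part of $D(g)$ in which $\fa$ is prime to $T$. Let $v=\fp\bar\fp$ be another such prime, and put $T'=T\cup\{v\}$, $t=\N\fp^{-1/2}$ and $z=\lambda(\fp)$. Then $\lambda(\bar\fp)=z^{-1}$, and no primitive ideal is divisible by both $\fp$ and $\bar\fp$. Hence
$$
D_T(g)=\sum_{m\in\Z}z^mt^{|m|}D_{T'}(g-m[\fp]).
$$
The quantity $(1+t^2)t^{|m|}-t^{1+|m-1|}-t^{1+|m+1|}$ equals $1-t^2$ for $m=0$ and vanishes otherwise. So
$$
(1-t^2)D_{T'}(g)=(1+t^2)D_T(g)-tzD_T(g-[\fp])-tz^{-1}D_T(g+[\fp]).
$$
If $D$ vanished identically then, by induction, so would every $D_T$. But as $T$ increases to the set of all these primes, only the unit ideal remains in $D_T(0)$. By absolute convergence $D_T(0)\to1$, a contradiction.
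\end{proof}

\section{Proof of Theorem \ref{tower}}

\begin{proof}[Proof of Theorem \ref{tower}]
We begin by choosing families of characters with a common conductor. For each prime $\fp\mid p$ we have $M_\fp=\Q_p$. Let $g_\fp\in G$ be the image of $1+p\in M_\fp^\times$. It generates the inertia group at $\fp$, and some $g_\fp$ is non-zero since the class number is finite. If $\chi(g_\fp)$ has order $p^m>1$, then $\fp$ has exponent $m+1$ in $\ff_\chi$.

Choose $\phi_0\in\Hom(G,\Z_p)$ and an integer $a\ge1$ such that $\phi_0(g_\fp)\notin p^a\Z_p$ whenever $g_\fp\ne0$. These are fixed from now on. For $k\ge a$ let $\mathcal X_k$ be the set of characters
$$
g\mapsto\exp\big(2\pi\sqrt{-1}\,\phi(g)/p^k\big),\qquad \phi\in\phi_0+p^a\Hom(G,\Z_p).
$$
It is a coset of the character group of $G/p^{k-a}G$. When $g_\fp\ne0$, the valuation of $\phi(g_\fp)$ is that of $\phi_0(g_\fp)$. So all $\chi\in\mathcal X_k$ have the same conductor, which divides $p^{k+1}$, and the primes dividing $\ff_{\lambda\chi}$ are exactly those in $S$. The number
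$$
Q_k=(2\pi)^{-d}\big(|\mathrm{disc}\,M|\,\N\ff_{\lambda\chi}\big)^{1/2}
$$
therefore depends only on $k$, tends to infinity with $k$, and satisfies $Q_k\ll p^{kd}$.

Write $W(\lambda)=(-1)^\nu$ with $\nu\in\{0,1\}$. Since $p$ is odd and splits completely, \ref{sign} gives $W(\lambda\chi)=(-1)^\nu$ for $\chi\in\mathcal X_k$. By Hecke's functional equation the entire function
$$
\Lambda(u)=Q_k^u\,\Gamma(1+u)^dL(1/2+u,\lambda\chi)
$$
satisfies $\Lambda(-u)=(-1)^\nu\Lambda(u)$, and it decays rapidly in vertical strips. Moving the line of integration to $\Re u=-1$ and using this symmetry, we find
$$
L^{(\nu)}(1/2,\lambda\chi)=\Lambda^{(\nu)}(0)=\frac{2}{2\pi\sqrt{-1}}\int_{\Re u=1}\Lambda(u)\frac{du}{u^{1+\nu}}.
$$

On ideals from $M^+$ the character $\lambda\chi$ agrees with $\eta$. Hence, for $\Re s>1$,
$$
L(s,\lambda\chi)=L^S(2s,\eta)\sum_{\fa\text{ primitive}}\frac{\lambda(\fa)\chi([\fa])}{\N\fa^s},
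$$
where $L^S$ omits the primes below $S$. Substituting this we obtain
$$
L^{(\nu)}(1/2,\lambda\chi)=2\sum_{\fa\text{ primitive}}\frac{\lambda(\fa)\chi([\fa])}{\N\fa^{1/2}}\,\Psi\Big(\frac{\N\fa}{Q_k}\Big),
$$
where
$$
\Psi(y)=\frac1{2\pi\sqrt{-1}}\int_{\Re u=1}L^S(1+2u,\eta)\,\Gamma(1+u)^d\,y^{-u}\frac{du}{u^{1+\nu}}.
$$
Clearly $\Psi(y)\ll y^{-1}$. Moving the line to $\Re u=-1/4$ shows that, as $y\to0$,
\begin{equation}\label{asymp}
\Psi(y)\sim L^S(1,\eta)\big(\log(1/y)\big)^\nu,
\end{equation}
and here $L^S(1,\eta)\ne0$. In particular, for large $k$ and all $\fa$,
\begin{equation}\label{weight}
\Psi(\N\fa/Q_k)\ll(\log Q_k)^\nu\min(1,Q_k/\N\fa).
\end{equation}

Now fix $g\in G$ with $D(g)\ne0$, by \ref{nonzero}, and consider the average
$$
\mathcal A_k=\frac{1}{2(\log Q_k)^\nu\,\#\mathcal X_k}\sum_{\chi\in\mathcal X_k}\chi(-g)L^{(\nu)}(1/2,\lambda\chi).
$$
Let $b_k(\fa)$ be the mean of $\chi([\fa]-g)$ over $\mathcal X_k$, so that
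$$
\mathcal A_k=\sum_{\fa\text{ primitive}}b_k(\fa)\,\frac{\lambda(\fa)}{\N\fa^{1/2}}\,\frac{\Psi(\N\fa/Q_k)}{(\log Q_k)^\nu}.
$$
We have $|b_k(\fa)|\le1$, and $b_k(\fa)=1$ if $[\fa]=g$. By orthogonality, $b_k(\fa)=0$ unless $[\fa]\in g+p^{k-a}G$.

Fix $Y\ge1$. There are finitely many terms with $\N\fa\le Y$. For large $k$ only those with $[\fa]=g$ remain, and by \eqref{asymp} their sum tends to
$$
L^S(1,\eta)\sum_{[\fa]=g,\ \N\fa\le Y}\frac{\lambda(\fa)}{\N\fa^{1/2}}=L^S(1,\eta)D(g)+O(Y^{\delta-1/2}).
$$
Divide the other terms into ranges $X<\N\fa\le2X$, with $X=Y,2Y,4Y,\ldots$. By \ref{count} and \eqref{weight} they contribute
$$
\ll\sum_X X^{-1/2}\big(X^\delta+Xp^{-kr}\big)\min(1,Q_k/X)\ll Y^{\delta-1/2}+Q_k^{1/2}p^{-kr}.
$$
The last term is $O(p^{k(d/2-r)})$, which tends to zero because $r>d/2$. Letting $k\to\infty$ and then $Y\to\infty$, we conclude that
$$
\lim_{k\to\infty}\mathcal A_k=L^S(1,\eta)D(g)\ne0.
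$$

So for every large $k$ there is a $\chi\in\mathcal X_k$ with $L^{(\nu)}(1/2,\lambda\chi)\ne0$. By the functional equation the order of vanishing is then exactly $\nu$. These characters are infinite in number, as $Q_k\to\infty$.
\end{proof}

\section{Going from towers to bounded fields}

\subsection{Setup}

Let $A,K,F$ be as in Theorem \ref{main}. The absolute Galois group of the algebraic closure of $K$ in $F$ is a quotient of $G_F$, so we may assume that $K\subset F\subset\Qa$. Take $M_1,\lambda_1$ as in \ref{occurs}, and put $H=G_{FM_1}$. This is an open normal subgroup of $G_F$. A finite extension of a bounded field is bounded, so $\Hom(H,\Z/m\Z)$ is finite for every $m\ge1$.

Choose an odd prime $p$ which splits completely in $M_1$ and is prime to $\ff_{\lambda_1}$, and let
$$
n=\dim_{\mathbb F_p}\Hom(H,\Z/p\Z).
$$
The group $F^\times/F^{\times2}$ is finite. So there are distinct primes $m_0,m_1,m_2,\ldots$, all congruent to $1$ modulo $p$, with $\sqrt{m_0m_j}\in F$ for all $j$. Let $M$ be obtained from $M_1$ by adjoining finitely many of these square roots, enough to ensure that
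$$
d=\tfrac12[M:\Q]>2n.
$$
Then $M$ is a CM field, Galois over $\Q$, in which $p$ splits completely. Also $FM=FM_1$, so that
$$
H=G_F\cap G_M\subset G_{KM}.
$$
The character $\lambda=\lambda_1\circ\N_{M/M_1}$ is self-dual, occurs in $A$, and is unramified above $p$.

The image of $H$ in the Galois group of the anticyclotomic $\Z_p^d$-extension of $M$ is a free $\Z_p$-module of rank at most $n$. The fixed field of its saturation is an anticyclotomic $\Z_p^r$-extension $M_\infty/M$ with
$$
M_\infty\subset FM,\qquad r\ge d-n>d/2.
$$

\subsection{Auxiliary characters}

Proposition \ref{points} requires twists of both signs, whereas the sign is constant in $M_\infty$. We must also be able to descend from $FM$ to $F$. Both needs are met by twisting at auxiliary primes. The idea of controlling the sign with dihedral characters trivial on a given subgroup comes from \cite{DD}.

For a character $\chi$ of $G_M$ and $\gamma\in G_F$, put $\chi^\gamma(\sigma)=\chi(\gamma^{-1}\sigma\gamma)$. Note that $G_F$ normalizes both $G_M$ and $G_{KM}$.

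\begin{lemma}\label{aux}
There are anticyclotomic characters $\rho_1,\rho_2$ of odd order, trivial on $H$ and with conductors prime to $p\ff_\lambda$, with the following properties.

{\rm (i)} $W(\lambda\rho_1)=-W(\lambda\rho_2)$.

{\rm (ii)} Let $\chi$ be the product of $\rho_1$ or $\rho_2$ with a finite order character of $\Gal(M_\infty/M)$. If $\gamma\in G_F\setminus H$ then $\chi^\gamma$ and $\chi$ have different restrictions to $G_{KM}$.
\end{lemma}

\begin{proof}
Fix an odd prime $q\nmid hw$. Among the rational primes $t$ which are unramified in $KM(\zeta_q)$ and prime to $p\ff_\lambda$, consider those whose Frobenius in the CM field $M(\zeta_q)$ is the identity, and those for which it is complex conjugation. There are infinitely many of each kind. For each such $t$ choose one prime $v$ of $M^+$ above it; then $\N v=t$. For the first kind $v$ splits in $M$ and $t\equiv1$ modulo $q$. For the second kind $v$ is inert and $t\equiv-1$ modulo $q$. In both cases \ref{chars}(ii) provides a character $\chi_v$ of order $q$.

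As $\Hom(H,\Z/q\Z)$ is finite, we can find $q$ primes of the first kind whose characters $\chi_v$ all agree on $H$. Their product $\rho$ is trivial on $H$. In the same way $q$ primes of the second kind give a product $\rho'$ which is trivial on $H$. Put $\rho_1=\rho$ and $\rho_2=\rho\rho'$. By \ref{sign},
$$
W(\lambda\rho_1)=W(\lambda),\qquad W(\lambda\rho_2)=(-1)^qW(\lambda),
$$
which gives (i).

For (ii), let $t$ be one of the primes used in $\rho$, and write $v\OO_M=\ft\bar\ft$. The only primes above $t$ at which $\chi$ ramifies are $\ft$ and $\bar\ft$, and it has order $q$ on their inertia groups. Suppose that $\gamma\in G_F$ and that $\chi^\gamma=\chi$ on $G_{KM}$. Since $t$ is unramified in $KM$, the two characters agree on every inertia group above $t$. So $\gamma$ preserves $\{\ft,\bar\ft\}$. As $t$ splits completely in $M$, the restriction of $\gamma$ to $M$ is then $1$ or $c$. In the second case $\chi^\gamma=\chi^{-1}$, which differs from $\chi$ on the inertia group at $\ft$ because $q$ is odd. Hence $\gamma\in H$.
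\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{tower} in the tower $M_\infty$ to $\lambda\rho_1$ and to $\lambda\rho_2$. For $i=1,2$ we get a sequence of distinct characters $\chi_{i,1},\chi_{i,2},\ldots$, each the product of $\rho_i$ and a character of $\Gal(M_\infty/M)$, for which the order of vanishing is $(1-W(\lambda\rho_i))/2$. By \ref{aux}(i), each product
$$
L(s,\lambda\chi_{1,m})L(s,\lambda\chi_{2,m})
$$
has a simple zero at $s=1/2$. The characters $\chi_{i,m}$ are trivial on $H$ and have odd order. Their orders tend to infinity with $m$, since $\Z_p^r$ has only finitely many characters of each order.

By \ref{points}, for each $m$ there are a character $\chi_m\in\{\chi_{1,m},\chi_{2,m}\}$ and a non-zero $P_m\in A(\Qa)_\C$ on which $G_{KM}$ acts by $\chi_m^{-1}$. In particular $H$ fixes $P_m$, and we may form
$$
R_m=\sum_{\gamma\in G_F/H}\gamma P_m\ \in\ \big(A(\Qa)_\C\big)^{G_F}=A(F)\otimes\C.
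$$
The group $G_{KM}$ acts on $\gamma P_m$ by the inverse of $\chi_m^\gamma$. By \ref{aux}(ii) these characters of $G_{KM}$ are distinct, so $R_m\ne0$.

They also all have the same order, say $o_m$, which is at least the order of $\chi_m$ divided by $[KM:M]$. Thus $o_m\to\infty$. Pass to a subsequence on which the $o_m$ are distinct. The vectors $R_m$ then lie in sums of eigenspaces for pairwise disjoint sets of characters of $G_{KM}$, and so they are linearly independent. Hence $A(F)\otimes\C$ has infinite dimension.
\end{proof}

\end{document}
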